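# Probabilistic Efficiency without Dominating Sets: Exact Error Rates and Interval Coverage in Rare-Event Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Huang, Lam and Zhao showed that, in the Gärtner–Ellis regime, importance sampling (IS) with only the most significant dominating points is accurate with high probability. They assume a finite dominating set and a subexponential sample size. We remove both restrictions and give necessary and sufficient conditions for strong and weak probabilistic efficiency. We then find the exact exponential rate of the relative error at every exponential sample size, for any compact mixture of tiltings. The slope of this rate governs inference. On a range of sample sizes, the usual confidence intervals are valid, in measure, if and only if the slope is 1/2, and their coverage tends to zero where it is 0. Thus variance is not needed to justify the point estimate, but the classical variance condition is exactly what makes the intervals valid at almost all sample sizes.

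## 1. Introduction

We consider the estimation by IS of a probability $p$ that decays exponentially in a rarity parameter $\gamma$. The classical way to control the variance is to mix exponential tiltings towards all dominating points of the rare-event set (Sadowsky and Bucklew 1990). Omitting one can make the variance explode (Glasserman and Wang 1997).

Bai et al. (2021) argued that this explosion is often harmless, because the samples that cause it are unlikely to be drawn. They called an estimator *probabilistically efficient* if subexponentially many samples bring it close to $p$ with high probability. Their main result (Theorems 5 and 6 there) is that the most significant dominating points suffice for this, when the dominating set is finite.

Their proof requires that no sample land in a neglected region. This caps the sample size. It also excludes sets whose boundary bends towards the mean near the most likely point, since the neglected region is then hit all the time.

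Our goal is to describe the estimator without these restrictions. We prove three things.

1. It suffices to tilt towards the minimizers of the rate function. There may be infinitely many, no dominating set need exist, and every sample size above a subexponential threshold works. We also characterize the compact mixtures that are strongly or weakly efficient (Theorems 2 and 3).

2. With $n=e^{c\gamma}$ samples, the relative error is $e^{-\gamma r(c)+o(\gamma)}$, where
$$r(c)=\min_{y\in\overline{\mathcal E}}\Big\{I(y)-I_*+\tfrac12\big(c-J(y)\big)^+\Big\}.$$
Here $\mathcal E$ is the rare-event set, $I$ and $J$ are the rate functions under the original and the IS law, and $I_*$ is the decay rate of $p$. The upper bound on the error always holds. The matching lower bound holds under the usual regularity of $\mathcal E$ (Theorem 4).

3. The intervals based on the central limit theorem (CLT) are valid in measure on a range of $c$ if and only if $r$ has slope $1/2$ there. Otherwise they under-cover (Theorem 5).

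The formula has a simple interpretation. A neighborhood of $y$ has probability about $e^{-\gamma I(y)}$ and receives about $e^{\gamma(c-J(y))}$ samples. It is estimated with square-root error if it is hit, and is lost entirely if it is not. The worst neighborhood determines the error.

We now relate these results to earlier work.

First, Chatterjee and Diaconis (2018) showed by truncation that the size of the likelihood ratio under the target law determines the required sample size. Beh et al. (2026) sharpened this to a necessary and sufficient condition for consistency, and noted that their argument does not give the speed of convergence. Our Theorems 2 and 3 combine this truncation idea with large deviations. Theorem 1 gives the speed up to constant factors. Choi and Glynn (2025) use large deviations to study logarithmic accuracy, sample size and diagnostics for non-optimal IS. We do not claim the sample-size threshold for consistency as new. Our main objects are the size of $\hat p-p$ beyond that threshold and the coverage of intervals.

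Second, Li, Reimann, Schorlepp and Stadler (2026) obtain sharp variance and sample-size asymptotics for Gaussian inputs, a smooth boundary and a unique nondegenerate minimizer. Wang et al. (2026) bound the mean squared error on a high-probability event. We need no Gaussianity, smoothness or uniqueness, but our explicit rates are on the exponential scale only.

Third, our error scale is a smoothed version of the $K$-function of Klass (1980). Gaussian, stable and degenerate phases are familiar for sums of random exponentials (Bovier et al. 2002, Ben Arous et al. 2005). Asymptotic normality of self-normalized sums is characterized by Giné et al. (1997), Mason (2005) and Li, Liu, Shao, Shi and Xu (2026). We need a different statement: for nonnegative outputs, intervals that are not asymptotically exact cannot even be conservative. Its proof uses an exponential functional that is standard in self-normalized theory (de la Peña et al. 2009).

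Section 2 gives the setting and Section 3 three motivating examples. Section 4 treats general IS estimators, and Section 5 the Gärtner–Ellis regime. Section 6 solves the examples, and Section 7 lists what remains open. The remaining proofs are in the Appendix.

## 2. Problem Setting and Existing Framework

### 2.1. Importance Sampling and Probabilistic Efficiency

Let $p=P(\mathcal A_\gamma)$. Under an IS law $\tilde P$, the output $Z=\mathbf 1_{\mathcal A_\gamma}\,dP/d\tilde P$ has mean $p$. Let $\hat p$ and $\hat V$ be the sample mean and sample variance of $n$ independent copies of $Z$. The CLT-based interval is
$$\mathcal I_\alpha=\hat p\pm z_{1-\alpha/2}\sqrt{\hat V/n}.$$
All limits are as $\gamma\to\infty$. We call $n$ *subexponential* if $\log n=o(\gamma)$.

**Definition 1 (Bai et al. 2021).** Let
$$\delta_\varepsilon=\inf\{\delta>0:\tilde P(|\hat p-p|>\delta p)\le\varepsilon\}.$$
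The estimator is *strongly probabilistically efficient* if some subexponential $n$ gives $\delta_\varepsilon\to0$ for all $\varepsilon>0$. It is *weakly probabilistically efficient* if some subexponential $n$ gives $\limsup\delta_\varepsilon<1$ for all $\varepsilon>0$.

### 2.2. Large Deviations and Dominating Points

Let $Y=X_\gamma/\gamma\in\mathbb R^d$ and $\mathcal A_\gamma=\{Y\in\mathcal E\}$, with $\mathcal E$ Borel. Put $\mu_\gamma(s)=\gamma^{-1}\log Ee^{s^\top X_\gamma}$, and write $\mathcal D(f)=\{f<\infty\}$.

**Assumption 1.** The limit $\mu=\lim\mu_\gamma$ exists as an extended real function, $0\in D:=\mathcal D(\mu)^\circ$, and $\mu$ is essentially smooth.

By the Gärtner–Ellis theorem (Dembo and Zeitouni 1998, Theorem 2.3.6), $Y$ satisfies the large deviations principle with the good convex rate function
$$I(y)=\sup_{s\in D}\{s^\top y-\mu(s)\}.\tag{1}$$
(Lower semicontinuity of $\mu$ is not needed, since its closure has the same conjugate and the same values on $D$.)

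We use three facts from convex analysis (Rockafellar 1970, §§10, 24, 26).

- We have $\mu_\gamma\to\mu$ uniformly on compact subsets of $D$.
- If $y=\nabla\mu(s)$ with $s\in D$, then $I(y)=s^\top y-\mu(s)$.
- The map $\nabla\mu$ attains every point of $\mathcal D(I)^\circ$, and compact subsets of $\mathcal D(I)^\circ$ have compact preimages.

Write $I(B)=\inf_BI$.

**Assumption 2.** $0<I_*:=I(\overline{\mathcal E})=I(\mathcal E^\circ)<\infty$.

Then $\gamma^{-1}\log p\to-I_*$, and the set of minimizers
$$M=\{y\in\overline{\mathcal E}:I(y)=I_*\}$$
is nonempty and compact. Let $Q=P(\cdot\mid\mathcal A_\gamma)$. The large deviations upper bound gives
$$Q(Y\in U)\to1\quad\text{for every open }U\supset M.\tag{2}$$
Assumptions 1 and 2 are in force from now on, except in Section 4.

Bai et al. assume that $\overline{\mathcal E}=\overline{\mathcal E^\circ}$, that $I(\mathcal E)>0$, and that there is a finite *dominating set*. This consists of points $a_i=\nabla\mu(s_i)\in\partial\mathcal E\cap\mathcal D(I)^\circ$ whose half-spaces $H_i=\{y:s_i^\top(y-a_i)\ge0\}$ cover $\mathcal E$. Since
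$$I(y)\ge s_i^\top y-\mu(s_i)\ge I(a_i)\qquad\text{on }H_i,\tag{3}$$
and $I$ is continuous at each $a_i$, their hypotheses imply Assumption 2. Order the points so that $I(a_1)=\dots=I(a_k)<I(a_{k+1})\le\cdots$. They prove that mixing the tiltings $s_1,\dots,s_k$ is strongly probabilistically efficient.

### 2.3. Mixtures of Exponential Tiltings

We allow continuous mixtures, as in Chan and Lai (2007). Let $S\subset D$ be a nonempty Borel set. Let $\nu_\gamma$ be probability measures on $S$ such that $\gamma^{-1}\log\nu_\gamma(B)\to0$ for every open ball $B$ centered in $S$. Define
$$\frac{d\tilde P}{dP}=\int e^{s^\top X_\gamma-\gamma\mu_\gamma(s)}\,\nu_\gamma(ds)=:e^{\gamma h_\gamma(Y)}.\tag{4}$$
The integrand is replaced by 1 if $\mu_\gamma(s)=\infty$. For compact $S$ this does not happen once $\gamma$ is large.

Fixed positive weights on a finite $S$ are admissible. For any $S$, so are equal weights on the first $k(\gamma)$ terms of a dense sequence, where $k(\gamma)\to\infty$ is subexponential and may grow arbitrarily slowly.

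Put
$$h(y)=\sup_{s\in S}\{s^\top y-\mu(s)\}\le I(y),$$
and, for compact $S$, put $J=I-h\ge0$.

**Lemma 1.** *If $t<h(y)$, then $h_\gamma>t$ on a fixed neighborhood of $y$ for all large $\gamma$. If $S$ is compact, then $h$ is Lipschitz and $h_\gamma\to h$ locally uniformly.*

*Proof.* Choose $s\in S$ with $s^\top y-\mu(s)>t$, and restrict the integral in (4) to a small ball around $s$. This proves the first claim. For compact $S$, the function $h$ is a supremum of affine functions with bounded slopes, and $h_\gamma\le h+\sup_S|\mu_\gamma-\mu|$. The matching lower bound on a compact set follows from the first claim by a finite covering. ∎

## 3. Motivating Examples

In each example $Y\sim N(0,\gamma^{-1}\mathrm{Id})$, so $I(y)=|y|^2/2$.

**Example 1 (Two tails).** Let $\mathcal E=(-\infty,-b]\cup[1,\infty)$ with $1<b<3$, and $S=\{1\}$. The results of Bai et al. apply for subexponential $n$. They do not say what happens when more samples are drawn.

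**Example 2 (A curved boundary).** Let $\mathcal E=\{y\in\mathbb R^2:y_1\ge1-\kappa y_2^2/2\}$ with $0<\kappa<1$. The unique minimizer is $a=(1,0)$, and we take $S=\{a\}$. Boundary points near $a$ lie outside the half-space of $a$, and their rates approach $I_*$. By (3), finitely many other half-spaces cannot cover them. So there is no finite dominating set.

**Example 3 (A continuum of minimizers).** Let $\mathcal E=\{|y|\ge1\}$ with $d\ge2$. Every point of the unit sphere is a minimizer.

## 4. Accuracy of a General Importance Sampler

In this section $Z\ge0$ is any nonconstant output with mean $p$, and its law depends on $\gamma$. No second moment is assumed. Let
$$\psi(t)=\frac{t^2}{1+|t|}.$$
For real $n>0$, define $\theta=\theta(n)$ and $\ell(n)\in(0,1)$ by
$$n\tilde E\psi(W)=1,\qquad \ell(n)=n\tilde E\Big[\psi(W)\frac{|W|}{1+|W|}\Big],\qquad W=\frac{Z-p}{\theta}.$$
The first equation has a unique solution, since its left side decreases continuously from $\infty$ to $0$ as $\theta$ increases.

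We have $t\psi'(t)=\psi(t)\{2-|t|/(1+|t|)\}$. Implicit differentiation therefore gives
$$\frac{d\log\theta}{d\log n}=\frac1{2-\ell(n)}.\tag{5}$$

**Theorem 1 (Error and coverage of a general estimator).** *Suppose $n=n(\gamma)$ satisfies $p/\theta(n)\to0$.*

1. *For $0<\varepsilon<1-1/e$, the ratio of $\delta_\varepsilon$ to $\theta(n)/(np)$ is eventually bounded away from $0$ and $\infty$.*
2. *The following are equivalent:*
   - *(a) $\ell(n)\to0$;*
   - *(b) $\tilde P(p\in\mathcal I_\alpha)\to1-\alpha$ for all $\alpha\in(0,1)$;*
   - *(c) $\liminf\tilde P(p\in\mathcal I_\alpha)\ge1-\alpha$ for all rational $\alpha\in(0,1)$.*
3. *If $\ell(n)\to1$, then $n(\hat p-p)/\theta\to-1$ and $n\hat V/\theta^2\to0$ in probability. Hence $\tilde P(p\in\mathcal I_\alpha)\to0$.*

Together with (5), the theorem says that the intervals are valid exactly when the error is locally decreasing like $n^{-1/2}$.

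*Proof.* Since $1\le n\tilde E|W|\le2np/\theta$, we have $n\to\infty$. Let $\xi=\sum_iW_i$ and $\zeta=\sum_iW_i^2$. Then $\hat p-p=\theta\xi/n$ and $\hat V=\theta^2(\zeta-\xi^2/n)/(n-1)$. With $z=z_{1-\alpha/2}$,
$$\{p\in\mathcal I_\alpha\}=\{(1-1/n)\xi^2\le z^2(\zeta-\xi^2/n)\}.\tag{6}$$

*Subsequential limits.* For large $\gamma$,
$$\Gamma_\gamma(dw)=n\psi(w)\,\tilde P(W\in dw)$$
is a probability measure on the compact space $[-1,\infty]$. Pass to a subsequence along which $\Gamma_\gamma\Rightarrow\Gamma$. Since $W\ge-p/\theta\to0$, the limit is supported on $[0,\infty]$. Also $\ell\to\int w/(1+w)\,d\Gamma$. Thus $\ell\to0$ corresponds to $\Gamma=\delta_0$, and $\ell\to1$ to $\Gamma=\delta_\infty$.

If $f(0)=0$ and $f/\psi$ extends continuously to $[-1,\infty]$, then
$$(1+\tilde Ef(W))^n\to\exp\int\frac f\psi\,d\Gamma.\tag{7}$$
Take $f(w)=e^{itw}-1-itw$ and use $\tilde EW=0$. This shows that $\xi\Rightarrow\xi_\infty$, where
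$$\log Ee^{it\xi_\infty}=-\tfrac12\Gamma\{0\}t^2-it\Gamma\{\infty\}+\int_{(0,\infty)}(e^{itw}-1-itw)\,\Pi(dw)$$
and $\Pi(dw)=\Gamma(dw)/\psi(w)$.

*Part 1.* Every subsequence has a further subsequence of this kind. So $\xi$ is tight, which gives the upper bound.

For the lower bound we show that $P(\xi_\infty=0)\le1/e$. An infinitely divisible law with a Gaussian part or an infinite Lévy measure has no atoms (Sato 1999, Theorem 27.4). In the remaining case,
$$\xi_\infty=\Delta_1+\dots+\Delta_N-\beta,$$
where $N$ is Poisson and independent of the jumps $\Delta_i>0$, and $\beta=\Gamma\{\infty\}+\int w\,d\Pi>0$. Given the jumps, at most one value of $N$ makes this zero, and that value is at least 1. A Poisson variable takes any given value $j\ge1$ with probability at most $j^je^{-j}/j!\le1/e$.

If $\delta_\varepsilon np/\theta\to0$ along a subsequence, the portmanteau theorem gives $P(\xi_\infty=0)\ge1-\varepsilon>1/e$. This is a contradiction.

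*Part 3, and (a)⇒(b).* Apply (7) also to $f(w)=e^{-uw^2}-1$ with $u>0$. If $\Gamma=\delta_0$, then $\xi\Rightarrow N(0,1)$ and $\zeta\to1$. If $\Gamma=\delta_\infty$, then $\xi\to-1$ and $\zeta\to0$. Both claims follow from (6). The implication (b)⇒(c) is immediate.

*(c)⇒(a).* Suppose that (c) holds and that some subsequential limit has $\Gamma\ne\delta_0$. Let
$$g(t)=e^{-t-t^2/2}-1+t.$$
Then $g(t)=O(t^3)$ at 0. Also $g\ge0$ on $[0,\infty)$, because $g'(t)=1-(1+t)e^{-t-t^2/2}\ge0$ there. By (7),
$$\tilde Ee^{-u\xi-u^2\zeta/2}\to e^{G(u)},\qquad G(u)=\int\frac{g(uw)}{\psi(w)}\,\Gamma(dw).$$
The integrand equals $0$ at $w=0$ and $u$ at $w=\infty$. Since $g(uw)/u\to w\ge\psi(w)$ as $u\to\infty$, Fatou's lemma gives
$$\liminf_{u\to\infty}G(u)/u\ge\Gamma((0,\infty])>0.\tag{8}$$

We now bound $G$ from above. Let $R=\max(-\xi,0)/\sqrt\zeta$, with $R=0$ if $\zeta=0$. Then $-u\xi-u^2\zeta/2\le R^2/2$ for $u>0$. By (6), (c) and the density of the rational levels,
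$$\limsup\tilde P(R>z)\le2(1-\Phi(z))\le e^{-z^2/2}\qquad(z>0).$$
For fixed $z_0$, the reverse Fatou lemma then gives
$$\limsup\tilde E[e^{R^2/2};R\le z_0]\le1+\int_0^{z_0}z\,dz=1+z_0^2/2.$$

For $u\ge1$ and $w\ge0$,
$$e^{-2uw}-1+2uw\le\min(2u^2w^2,2uw)\le4u^2\psi(w).$$
So (7) gives $\lim\tilde Ee^{-2u\xi}\le e^{4u^2}$. Take $z_0^2=8u^2$. The Cauchy–Schwarz inequality yields
$$\limsup\tilde E[e^{-u\xi};R>z_0]\le\big(e^{4u^2}e^{-z_0^2/2}\big)^{1/2}=1.$$
Adding the two bounds gives $e^{G(u)}\le2+4u^2$ for all $u\ge1$. This contradicts (8). ∎

## 5. Estimation in the Gärtner–Ellis Regime

### 5.1. Which Mixtures Are Probabilistically Efficient

We say that $S$ *covers* $a\in M$ if $h(a)=I_*$. A minimizer in $\mathcal D(I)^\circ$ is covered by its own tilting. By (1), any other minimizer is covered by a sequence of tiltings. So a covering set always exists. If $M\subset\mathcal D(I)^\circ$, the compact set $\{s\in D:\nabla\mu(s)\in M\}$ is one.

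**Theorem 2 (Covering the minimizers suffices).** *If $S$ covers every point of $M$, there is a subexponential $n_0$ such that*
$$\sup_{n\ge n_0}\tilde E\,|\hat p/p-1|\to0.$$
*In particular, the estimator is strongly probabilistically efficient.*

By (3), the tiltings $s_1,\dots,s_k$ of Section 2.2 cover $M$. So Theorem 2 contains Theorems 5 and 6 of Bai et al.

*Proof.* Following Chatterjee and Diaconis (2018), split $Z$ at the level $tp$. The lower part has variance at most $tp^2$, and the upper part has mean $pQ(Z>tp)$. Hence
$$\tilde E|\hat p/p-1|\le\sqrt{t/n}+2Q(Z>tp).$$
Fix $\eta>0$. By Lemma 1 and compactness, $h_\gamma>I_*-\eta/2$ on a neighborhood of $M$ for large $\gamma$. So (2) gives $Q(Z>pe^{\eta\gamma})\to0$. By diagonalization, this remains true for some $\eta=\eta_\gamma\to0$. Take $t=e^{\eta_\gamma\gamma}$ and $n_0=\gamma t$. ∎

We next allow some minimizers to be missed. Let $M_S$ be the set of covered minimizers, and define
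$$m=\inf_{U\supset M_S\text{ open}}\ \liminf_{\gamma\to\infty}Q(Y\in U).$$
This is the share of the rare-event probability that the covered minimizers carry.

**Theorem 3 (Necessary and sufficient conditions).** *Let $S$ be compact.*

1. *We have*
$$\min_{n\text{ subexponential}}\ \sup_{0<\varepsilon<1}\ \limsup_{\gamma\to\infty}\delta_\varepsilon=1-m.$$
*Strong probabilistic efficiency holds if and only if $m=1$. Weak probabilistic efficiency holds if and only if $m>0$.*
2. *Suppose some $a\in M\cap\mathcal D(I)^\circ\cap\overline{\mathcal E^\circ}$ is not covered. Then there is another law for $X_\gamma$, with the same $\mu$, under which the mixture (4) is not even weakly probabilistically efficient.*

Part 2 shows that, for such minimizers, covering is necessary for any guarantee that depends only on $\mu$ and $\mathcal E$.

*Proof.* Let $q_\gamma(\eta)=Q(Z\le pe^{\eta\gamma})$. We first show that
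$$\lim_{\eta\downarrow0}\liminf_{\gamma\to\infty}q_\gamma(\eta)=m.\tag{9}$$
By (2) and Lemma 1, $\gamma^{-1}\log(Z/p)-I_*+h(Y)\to0$ in $Q$-probability. The open set $\{h>I_*-\eta/2\}$ contains $M_S$, so $\liminf q_\gamma(\eta)\ge m$.

Conversely, let $U\supset M_S$ be open. For small $\eta$, compactness gives $M\subset U\cup\{h<I_*-2\eta\}$. By (2), $q_\gamma(\eta)\le Q(Y\in U)+o(1)$. This proves (9).

*Lower bound.* Let $n$ be subexponential. Then
$$n\tilde P(Z>pe^{\eta\gamma})\le ne^{-\eta\gamma}\to0.$$
So with probability tending to one, $\hat p$ equals its truncated version, whose mean is $pq_\gamma(\eta)$. For $m<x<1$, Markov's inequality and (9) give $\liminf\tilde P(\hat p\ge xp)\le m/x$. Therefore $\limsup\delta_\varepsilon\ge1-x$ whenever $\varepsilon<1-m/x$.

Letting $x\downarrow m$ gives the lower bound. If $m=0$, it gives $\limsup\delta_\varepsilon\ge1$ for every $\varepsilon<1$, which rules out weak efficiency.

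*Upper bound.* Choose $\eta_\gamma\downarrow0$ with $\liminf q_\gamma(\eta_\gamma)\ge m$. Let $K=\lfloor\gamma^{1/3}\rfloor$ and $t_j=e^{\eta_\gamma\gamma+jK}$. Some $j\in\{0,\dots,K-1\}$ satisfies
$$Q(t_j<Z/p\le t_{j+1})\le1/K.$$
Take $n=\lceil t_je^{K/2}\rceil$, which is subexponential, and split $Z/p$ at $t_j$ and $t_{j+1}$.

- The sample mean of the lowest part has variance at most $t_j/n\to0$.
- The middle part has mean at most $1/K$.
- The highest part is sampled with probability at most $n/t_{j+1}\to0$.

Thus $\hat p/p-Q(Z\le t_jp)\to0$ in probability, and $m-o(1)\le Q(Z\le t_jp)\le1$. Part 1 follows.

*Part 2.* Choose a closed ball around $a$ that is disjoint from $M_S$, and let $B$ be its intersection with $\mathcal E$. Since $a\in\overline{\mathcal E^\circ}$ and $I$ is continuous at $a$, we have $P(Y\in B)=pe^{-o(\gamma)}$. Define
$$\frac{dP'}{dP}=\frac{1}{1+\gamma p}\Big(1+\frac{\gamma p}{P(Y\in B)}\mathbf 1_{\{Y\in B\}}\Big).$$
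This density lies between $e^{-o(\gamma)}$ and $e^{o(\gamma)}$, so $\mu$ is unchanged. But $P'(Y\in B\mid\mathcal A_\gamma)\ge\gamma/(1+\gamma)$. Hence $m=0$ under $P'$. ∎

### 5.2. The Exact Error Rate

From now on $S$ is compact. It need not cover $M$. For $c\ge0$ define
$$F_c(y)=I(y)+\tfrac12(c-J(y))^+=\max\Big\{I(y),\ \tfrac12\big(I(y)+h(y)+c\big)\Big\},$$
$$r(c)=\min_{\overline{\mathcal E}}F_c-I_*,\qquad r^\circ(c)=\inf_{\mathcal E^\circ}F_c-I_*.$$
The minimum is attained because $F_c$ has compact level sets. The function $r$ is nondecreasing and $\frac12$-Lipschitz. Since $J\ge0$, Assumption 2 gives
$$0\le r(c)\le r^\circ(c)\le c/2.$$

Call $c$ *regular* if $r(c)=r^\circ(c)$. Every $c$ is regular if $\overline{\mathcal E}=\overline{\mathcal E^\circ}$ and $I$ is continuous as a map into $[0,\infty]$, as it is for nondegenerate Gaussian inputs. Also, $c$ is regular whenever $r(c)=c/2$.

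**Theorem 4 (Error at every exponential sample size).** *Let $\gamma^{-1}\log n\to c\in(0,\infty)$ and $0<\varepsilon<1-1/e$. Then*
$$-r^\circ(c)\le\liminf\frac1\gamma\log\delta_\varepsilon\le\limsup\frac1\gamma\log\delta_\varepsilon\le-r(c).$$
*For regular $c$, therefore, $\delta_\varepsilon=e^{-\gamma r(c)+o(\gamma)}$.*

*Moreover, there is a subexponential $n_1$ such that Theorem 1 applies to every sequence $n\ge n_1$.*

Since $r$ is nondecreasing, more samples never hurt the point estimate on this scale. Also, $r(c)>0$ if and only if $c>\max_MJ$. When $M$ is covered, every exponential sample size gives an exponentially small relative error.

### 5.3. Confidence Intervals

Let $\mathcal M_c$ be the set of minimizers of $F_c$ on $\overline{\mathcal E}$. Let $C_\gamma(c,\alpha)$ be the coverage probability of $\mathcal I_\alpha$ when $n=\lceil e^{c\gamma}\rceil$.

**Theorem 5 (Coverage is governed by the slope of the error rate).** *In parts 1 and 2, let $\gamma^{-1}\log n\to c$, where $c\in(0,\infty)$ is regular.*

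1. *If $J<c$ on $\mathcal M_c$, then $\tilde P(p\in\mathcal I_\alpha)\to1-\alpha$ for all $\alpha$.*
2. *If $J>c$ on $\mathcal M_c$, then $\tilde P(p\in\mathcal I_\alpha)\to0$ for all $\alpha$.*
3. *Suppose every $c$ is regular, and let $0\le c_1<c_2<\infty$. The following are equivalent, with convergence in Lebesgue measure on $[c_1,c_2]$:*
   - *(a) $r(c_2)-r(c_1)=(c_2-c_1)/2$;*
   - *(b) $C_\gamma(\cdot,\alpha)\to1-\alpha$ for all $\alpha$;*
   - *(c) $(1-\alpha-C_\gamma(\cdot,\alpha))^+\to0$ for all $\alpha$.*

   *If instead $r(c_2)=r(c_1)$, then $C_\gamma(\cdot,\alpha)\to0$ in measure for all $\alpha$.*

When the minimizers are covered, one number marks the first failure of the intervals. With $\inf\emptyset=\infty$, put
$$c_\star=\inf\{2(I(y)-I_*):y\in\overline{\mathcal E},\ I(y)+h(y)<2I_*\}.$$
To handle exact ties we also use
$$c_\circ=\inf\{2(I(y)-I_*):y\in\overline{\mathcal E}\setminus M,\ I(y)+h(y)\le2I_*\}.$$

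**Corollary 1 (The critical sample size).** *Suppose $S$ covers $M$. Then $c_\circ\le c_\star$, and the following hold.*

1. *We have $r(c)=c/2$ if and only if $c\le c_\star$. If every $c$ is regular, the intervals are valid in measure on $[0,c]$ if and only if $c\le c_\star$.*
2. *For $0<c<c_\circ$, there is a subexponential $n_0$ such that $\tilde P(p\in\mathcal I_\alpha)\to1-\alpha$ uniformly over $n_0\le n\le e^{c\gamma}$.*
3. *For the estimator of Bai et al., $c_\circ\ge2(I(a_{k+1})-I(a_1))>0$, where $I(a_{k+1})=\infty$ if no point is omitted.*

Theorem 8 of Bai et al. gives coverage at least $1-\alpha$ for suitable subexponential $n$. Under the same hypotheses, parts 2 and 3 give exact coverage over an exponential range.

The condition $c_\star=\infty$ says that $I+h\ge2I_*$ on $\overline{\mathcal E}$. This is the classical condition for asymptotic efficiency of the variance (Sadowsky and Bucklew 1990, Dieker and Mandjes 2005, Guyader and Touchette 2020). By Varadhan's lemma, the two are equivalent when $\mathcal D(\mu)=\mathbb R^d$ and every $c$ is regular. In that setting, *the intervals are valid in measure on every range of sample sizes if and only if the estimator is asymptotically efficient.*

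## 6. Examples Revisited and Discussions

### 6.1. Two Tails

In Example 1, $h(y)=y-\frac12$ and $J(y)=(y-1)^2/2$. On each half-line, $F_c$ is minimized at the endpoint. Hence
$$r(c)=\min\Big\{\frac c2,\ \frac{b^2-1}2+\frac12\Big(c-\frac{(b+1)^2}2\Big)^+\Big\}.$$
Theorem 5 gives three regimes.

| Range of $c$ | Slope of $r$ | Limiting coverage |
|---|---|---|
| $0<c<b^2-1$ | $1/2$ | $1-\alpha$ |
| $b^2-1<c<(b+1)^2/2$ | $0$ | $0$ |
| $c>(b+1)^2/2$ | $1/2$ | $1-\alpha$ |

In the middle regime the estimate is exponentially accurate. The interval fails because it has become narrower than the probability of the unseen tail.

### 6.2. A Curved Boundary

Theorem 2 shows that the single tilting in Example 2 is strongly probabilistically efficient for all $0<\kappa<1$.

Here $I+h=|y+a|^2/2-1$. Moving $y$ towards the segment $[-a,0]$, which lies outside $\mathcal E$, decreases both $I$ and $I+h$. So it suffices to examine the boundary. There, with $t=y_2^2/2$,
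$$I=\tfrac12+(1-\kappa)t+\tfrac12\kappa^2t^2,\qquad I+h=1+(1-2\kappa)t+\tfrac12\kappa^2t^2,\qquad J=t+\tfrac12\kappa^2t^2.$$

If $\kappa\le1/2$, then $c_\circ=\infty$ and $r(c)=c/2$.

If $\kappa>1/2$, then $c_\star=0$. Along the boundary $I$ increases, while $I+h$ decreases until $J=(4\kappa^2-1)/(2\kappa^2)$. For $c$ up to that value, $F_c$ is therefore minimized where $J=c$. This gives
$$r(c)=c-\frac{\sqrt{1+2\kappa^2c}-1}{\kappa}.$$
For small $c$, the error decays roughly like $n^{-(1-\kappa)}$. The slope of $r$ is below $1/2$, so the intervals fail to be valid in measure on every range $[0,c]$.

The threshold $\kappa=1/2$ also appears in the variance analysis of Li, Reimann, Schorlepp and Stadler (2026). The formula above describes the estimator beyond it.

### 6.3. A Continuum of Minimizers

In Example 3, the law of $Y$ under $Q$ converges to the uniform law on the sphere. So $m=0$ for every fixed finite $S$, and no such mixture is weakly probabilistically efficient. By Theorem 2, an equal mixture over the first $k(\gamma)$ points of a dense sequence on the sphere is strongly probabilistically efficient, however slowly $k(\gamma)$ grows.

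### 6.4. The Subexponential Threshold Cannot Be Improved

**Proposition 1.** *Let $g$ be continuous on $[1,\infty)$ with $g(\gamma)=o(\gamma)$, and let $Y\sim N(0,1/\gamma)$. There is a set $\mathcal E$ with the single dominating point $1$ such that, for $S=\{1\}$ and any $n\le e^{g(\gamma)}$, we have $\tilde P(\hat p=0)\to1$.*

*Proof.* Let
$$w_j=2^{-j}\min\Big\{1,\ \inf_{\gamma\ge1}\gamma^{-1}e^{\gamma/(2j^2)-g(\gamma)}\Big\}>0,$$
and take $\mathcal E=\{1\}\cup\bigcup_{j\ge1}[1+1/j,\,1+1/j+w_j]$. Then $\mathcal E=\overline{\mathcal E^\circ}\subset[1,\infty)$. Under $\tilde P$ we have $Y\sim N(1,1/\gamma)$, so
$$\tilde P(Y\in\mathcal E)\le\sum_jw_j\sqrt\gamma\,e^{-\gamma/(2j^2)}\le\gamma^{-1/2}e^{-g(\gamma)}.$$
A union bound finishes the proof. ∎

## 7. Future Work

Where $r$ has slope strictly between $0$ and $1/2$, we prove under-coverage at some confidence level, on a set of exponents $c$ whose measure does not tend to zero. We do not identify the limiting coverage at a given level and a given $c$. We expect it to be described by stable laws for smooth models.

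Theorems 3–5 assume a compact set of tiltings, and Section 5 keeps the dimension fixed. Theorem 1 has neither restriction. Evaluating $\theta(n)$ and $\ell(n)$ in high-dimensional models is a natural next step.

## Appendix. Proofs

We use the following form of Varadhan's lemma. If $f_\gamma\ge0$ converge locally uniformly to a continuous $f$, then for every Borel set $B$,
$$-\inf_{B^\circ}(I+f)\le\liminf\frac1\gamma\log E[e^{-\gamma f_\gamma(Y)};Y\in B]\le\limsup\frac1\gamma\log E[e^{-\gamma f_\gamma(Y)};Y\in B]\le-\inf_{\overline B}(I+f).\tag{10}$$
For $f_\gamma=f$, see Dembo and Zeitouni (1998, §4.3). In general, replace $f_\gamma$ by $f$ on a large ball. Outside the ball the integrand is at most 1, and goodness of $I$ makes that contribution negligible.

The next lemma shows that centering $Z$ does not change exponential rates.

**Lemma 2.** *For compact $S$, we have $\pi_\gamma:=\tilde P(Z\le p/2)=e^{-o(\gamma)}$. For all $\vartheta>0$,*
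$$\tfrac12\,\tilde E\psi\Big(\frac{Z-p}\vartheta\Big)\le\tilde E\psi\Big(\frac Z\vartheta\Big)\le\Big(4+\frac{16}{\pi_\gamma}\Big)\tilde E\psi\Big(\frac{Z-p}\vartheta\Big).\tag{11}$$

*Proof.* For any neighborhood $U$ of a point $y$, Lemma 1 and the large deviations lower bound give
$$\liminf\gamma^{-1}\log\tilde P(Y\in U)\ge-J(y).$$
Fix $s\in S$ and let $y_1=\nabla\mu(s)$. Then $h(y_1)=I(y_1)$, so $J(y_1)=0$.

If $I(y_1)>I_*$, then $Z\le p/2$ on a neighborhood of $y_1$ for large $\gamma$, and the first claim follows.

Otherwise, let $y_t=ty_1+(1-t)\nabla\mu(0)$ for $0<t<1$. Since $I(\nabla\mu(0))=0$, convexity gives $I(y_t)\le tI(y_1)<I_*$. Hence $y_t\notin\overline{\mathcal E}$, and $Z=0$ near $y_t$. Also $J(y_t)\le tI(y_1)-h(y_t)\to0$ as $t\uparrow1$. This proves the first claim.

The function $\psi$ is even and convex, with $\psi(2t)\le4\psi(t)$. The left inequality in (11) follows from $|Z-p|\le\max(Z,p)$ and Jensen's inequality $\psi(p/\vartheta)\le\tilde E\psi(Z/\vartheta)$. The right inequality follows from $Z\le2\max(|Z-p|,p)$ and
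$$\tilde E\psi\Big(\frac{Z-p}\vartheta\Big)\ge\pi_\gamma\,\psi\Big(\frac p{2\vartheta}\Big)\ge\frac{\pi_\gamma}4\,\psi\Big(\frac p\vartheta\Big).\tag{12}$$
∎

**Proof of Theorem 4.** Since $\pi_\gamma>0$ for large $\gamma$, the output $Z$ is nonconstant. By (12), $\psi(p/\theta)\le4/(n\pi_\gamma)$. So $p/\theta\to0$ whenever $n\ge n_1:=\gamma/\pi_\gamma$, and $n_1$ is subexponential. This proves the last assertion. It remains to find the exponential rate of $\theta/n$.

Let $c_\gamma=\gamma^{-1}\log n$ and $\vartheta=ne^{-\gamma x_\gamma}$, where $x_\gamma\to x$. For a Borel set $B\subset\mathcal E$, a change of measure gives
$$n\tilde E[\psi(Z/\vartheta);Y\in B]=e^{\gamma x_\gamma}E\Big[\frac1{1+e^{\gamma(h_\gamma(Y)+c_\gamma-x_\gamma)}};\,Y\in B\Big].\tag{13}$$
The integrand is within a factor 2 of $e^{-\gamma(h_\gamma(Y)+c_\gamma-x_\gamma)^+}$. By (10), the exponential growth rate of (13) lies between $-\inf_{B^\circ}\Lambda_x$ and $-\inf_{\overline B}\Lambda_x$, where
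$$\Lambda_x=\max\{I-x,\ I+h+c-2x\}.$$
Observe that
$$\Lambda_x\ge F_c-x\ \text{ where }F_c>x,\qquad \Lambda_x\le F_c-x\ \text{ where }F_c<x.\tag{14}$$

Take $B=\mathcal E$. Then $n\tilde E\psi(Z/\vartheta)$ decays exponentially if $x<I_*+r(c)$, and grows exponentially if $x>I_*+r^\circ(c)$. By Lemma 2, the same holds for $n\tilde E\psi((Z-p)/\vartheta)$. Thus eventually $\theta<\vartheta$ in the first case, and $\theta>\vartheta$ in the second. Consequently
$$-r^\circ(c)\le\liminf\frac1\gamma\log\frac\theta{np}\le\limsup\frac1\gamma\log\frac\theta{np}\le-r(c).\tag{15}$$
Part 1 of Theorem 1 completes the proof. ∎

**Proof of Theorem 5.** Put $\rho=I_*+r(c)$. By (15) and regularity, $\theta=ne^{-\gamma(\rho+o(1))}$.

Let $U$ be any bounded open neighborhood of the compact set $\mathcal M_c$. Then $\inf_{\overline{\mathcal E}\setminus U}F_c>\rho$. Applying (13) and (14) with $\vartheta=\theta$ and $B=\mathcal E\setminus U$ gives
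$$n\tilde E[\psi(Z/\theta);Y\notin U]\to0.\tag{16}$$
Uniformly on $\{Y\in U\cap\mathcal E\}$,
$$Z/\theta=e^{-\gamma(h(Y)+c-\rho+o(1))}.\tag{17}$$
We use the measures $\Gamma_\gamma$ from the proof of Theorem 1.

*Part 1.* On $\mathcal M_c$ we have $I<\frac12(I+h+c)=\rho$, and hence $h+c>\rho$. Choose $U$ and $\eta>0$ with $h+c>\rho+\eta$ on $U$. By (17), $Z/\theta\to0$ uniformly on $\{Y\in U\}$.

Since $W\le Z/\theta$, (16) shows that $\Gamma_\gamma((\tau,\infty])\to0$ for every $\tau>0$. Thus $\ell\to0$, and part 2 of Theorem 1 applies.

*Part 2.* On $\mathcal M_c$ we now have $h+c<I=\rho$. We claim that $r(c)<c/2$. Otherwise any $a\in M$ would satisfy $F_c(a)\le I_*+c/2=\rho$. It would then lie in $\mathcal M_c$ although $I(a)<\rho$, which is impossible. It follows that
$$np^2/\theta^2=e^{\gamma(2r(c)-c+o(1))}\to0.$$

Choose $U$ and $\eta>0$ with $h+c<\rho-\eta$ on $U$, and fix $\tau>0$. For large $\gamma$, (17) shows that on $\{Y\in U\}$ either $Z=0$ or $W>\tau$. Since $\psi(W)\le\psi(Z/\theta)+p^2/\theta^2$,
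$$\Gamma_\gamma([-1,\tau])\le n\tilde E[\psi(Z/\theta);Y\notin U]+np^2/\theta^2\to0.$$
Thus $\ell\to1$, and part 3 of Theorem 1 applies.

*Part 3.* Since $r$ is nondecreasing and $\frac12$-Lipschitz, it suffices to treat $c_1>0$ and then let $c_1\downarrow0$.

Rounding $n$ up changes $\log\theta$ by $O(1/n)$, by (5). It changes $\ell$ by a factor $1+O(1/n)$, because $\chi(t)=|t|^3/(1+|t|)^2$ satisfies $\chi(t)\le\chi(\lambda t)\le\lambda^3\chi(t)$ for $\lambda\ge1$. So we may ignore rounding.

Write $\ell_\gamma(c)=\ell(e^{c\gamma})$. Integrating (5) and using (15) at both endpoints gives
$$\int_{c_1}^{c_2}\frac{1-\ell_\gamma(c)}{2-\ell_\gamma(c)}\,dc\ \to\ r(c_2)-r(c_1).$$
The integrand decreases from $1/2$ to $0$ as $\ell_\gamma$ goes from $0$ to $1$. So (a) holds if and only if $\ell_\gamma\to0$ in measure. Likewise, $r(c_2)=r(c_1)$ if and only if $\ell_\gamma\to1$ in measure.

Convergence in measure means that every subsequence has a further subsequence converging almost everywhere. Applying Theorem 1 at each such $c$ proves (a)⇒(b) and the final assertion. The implication (b)⇒(c) is immediate.

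Assume (c). By diagonalization, every subsequence has a further subsequence along which, for almost every $c$, we have $\liminf C_\gamma(c,\alpha)\ge1-\alpha$ for all rational $\alpha$. By Theorem 1, $\ell_\gamma(c)\to0$ along it for those $c$. Hence $\ell_\gamma\to0$ in measure, which is (a). ∎

**Proof of Corollary 1.** On $M$ we have $I+h=2I_*$, so $c_\circ\le c_\star$.

*Part 1.* The inequality $F_c(y)<I_*+c/2$ holds exactly when $2(I(y)-I_*)<c$ and $I(y)+h(y)<2I_*$. Some $y\in\overline{\mathcal E}$ satisfies both if and only if $c>c_\star$. The statement about intervals follows from part 3 of Theorem 5.

*Part 2.* Let $0<c'\le c<c_\circ$. Then $F_{c'}=I_*+c'/2$ on $M$, and $F_{c'}>I_*+c'/2$ on $\overline{\mathcal E}\setminus M$. So $c'$ is regular, $\mathcal M_{c'}=M$, and $J=0<c'$ there.

The proof of Theorem 5 now gives $\ell(n)\to0$ whenever $\gamma^{-1}\log n\to c'$. By a subsequence argument, this convergence is uniform over $e^{\gamma/j}\le n\le e^{c\gamma}$ for each fixed $j$. Choose $j=j(\gamma)\to\infty$ slowly enough that it remains uniform, and set $n_0=\max(e^{\gamma/j},n_1)$. Theorem 1 then applies to every sequence in $[n_0,e^{c\gamma}]$, which gives uniform convergence of the coverage.

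*Part 3.* Let $y\in\overline{\mathcal E}\setminus M$ with $I(y)<I(a_{k+1})$. By (3), $y\in H_i$ for some $i\le k$. Hence $h(y)\ge I_*$, and so $I(y)+h(y)>2I_*$. ∎

## References

Bai Y, Huang Z, Lam H, Zhao D (2021) Over-conservativeness of variance-based efficiency criteria and probabilistic efficiency in rare-event simulation. arXiv:2110.12573.

Beh J, Flayac E, Morio J, Simatos F (2026) Consistency considerations for rare-event importance sampling. arXiv:2611.10094.

Ben Arous G, Bogachev LV, Molchanov SA (2005) Limit theorems for sums of random exponentials. *Probab. Theory Related Fields* 132:579–612.

Bovier A, Kurkova I, Löwe M (2002) Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.* 30:605–651.

Chan HP, Lai TL (2007) Efficient importance sampling for Monte Carlo evaluation of exceedance probabilities. *Ann. Appl. Probab.* 17:440–473.

Chatterjee S, Diaconis P (2018) The sample size required in importance sampling. *Ann. Appl. Probab.* 28:1099–1135.

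Choi J, Glynn P (2025) Logarithmic accuracy in importance sampling via large deviations. arXiv:2509.00343.

de la Peña VH, Lai TL, Shao QM (2009) *Self-Normalized Processes* (Springer).

Dembo A, Zeitouni O (1998) *Large Deviations Techniques and Applications*, 2nd ed. (Springer).

Dieker AB, Mandjes M (2005) On asymptotically efficient simulation of large deviation probabilities. *Adv. Appl. Probab.* 37:539–552.

Giné E, Götze F, Mason DM (1997) When is the Student $t$-statistic asymptotically standard normal? *Ann. Probab.* 25:1514–1531.

Glasserman P, Wang Y (1997) Counterexamples in importance sampling for large deviations probabilities. *Ann. Appl. Probab.* 7:731–746.

Guyader A, Touchette H (2020) Efficient large deviation estimation based on importance sampling. arXiv:2003.05274.

Klass MJ (1980) Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions. *Ann. Probab.* 8:350–367.

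Li M, Reimann H, Schorlepp T, Stadler G (2026) Beyond exponential tilting: sharp asymptotics and improved importance sampling for rare events. arXiv:2610.27434.

Li X, Liu SH, Shao QM, Shi H, Xu JY (2026) Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays. arXiv:2611.08137.

Mason DM (2005) The asymptotic distribution of self-normalized triangular arrays. *J. Theoret. Probab.* 18:853–870.

Rockafellar RT (1970) *Convex Analysis* (Princeton University Press).

Sadowsky JS, Bucklew JA (1990) On large deviations theory and asymptotically efficient Monte Carlo estimation. *IEEE Trans. Inform. Theory* 36:579–588.

Sato K (1999) *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press).

Wang Q, Katsevich A, Tong S (2026) Geometry-informed importance sampling for rare events. arXiv:2610.27442.
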